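\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\vf}{\varphi}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On rank 3 distributions of non-maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectification procedure of Doubrov and Zelenko reduces the local geometry of a vector distribution to the geometry of curves of symplectic flags, provided that the distribution is of maximal class, i.e.\ its generic regular abnormal trajectories have corank $1$. We determine when this assumption fails for rank $3$ distributions with $6$-dimensional square, in every dimension $n$. Near generic points it fails exactly when the distribution arises, through a double fibration, from a field of linearly degenerate projective surfaces on an $(n-2)$-dimensional manifold. The abnormal trajectories are then the hyperplane sections of these surfaces. As a consequence, a distribution $D$ is of maximal class at every equiregular point where no nonzero $Z\in D$ satisfies $[Z,[Z,D]]\subset D^2$. This holds whenever $\dim D^3\ge 13$, and the number $13$ is sharp.
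\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth $n$-dimensional manifold $M$ and a bracket generating rank $3$ distribution $D$ on it. Put $D^1=D$ and $D^{j+1}=D^j+[D,D^j]$, and assume that $D^2$ has rank $6$. Such $D$ is called a \emph{$(3,6,\dots)$-distribution}. The set of covectors which annihilate $D$ but not $D^2$ is foliated by curves, the \emph{regular abnormal extremals}. Their projections to $M$, the \emph{regular abnormal trajectories}, are critical points of the endpoint map. The distribution is \emph{of maximal class} if a generic trajectory of this kind has the smallest possible corank, namely $1$. The question studied here is which distributions are of maximal class, and what the remaining ones look like.

The question comes from the symplectification procedure, which goes back to Agrachev and Gamkrelidze \cite{AG} and was developed for distributions by Doubrov and Zelenko \cite{DZ2,DZ3,DZJ}. Linearization along an abnormal extremal produces a curve of symplectic flags. The theory of such curves \cite{DZ} then leads to a canonical frame for the distribution, without any classification of Tanaka symbols. Maximality of class is the standing hypothesis of this construction. It holds for generic germs, but it involves brackets whose length grows with $n$, so it is hard to verify for a given distribution.

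For rank $2$ distributions with $5$-dimensional cube the hypothesis was long conjectured to hold automatically at generic points, and this was proved by Day and Zelenko \cite{DayZ}. The same was expected for $(3,6,\dots)$-distributions. Day, Doubrov and Zelenko \cite{DDZ} confirmed it for $n=6,7$ and for the growth vector $(3,6,7,8)$. However, they found a counterexample with growth vector $(3,6,8)$, related to $G_2$, and noted that similar ones exist for larger $n$. Finiteness of type without the assumption of maximal class is studied in \cite{DZP}. To our knowledge, no description of the counterexamples was available, and no condition on brackets of bounded length was known to guarantee maximal class in all dimensions.

We give both. First, \emph{near a generic point every $(3,6,\dots)$-distribution of non-maximal class comes from a field of surfaces $S_y\subset\PP(T_yY)$, lying in proper projective subspaces, on a manifold $Y$ of dimension $n-2$}. Its abnormal trajectories are the hyperplane sections of the surfaces. Conversely, every distribution which arises in this way is of non-maximal class (Theorem \ref{main}). Second, \emph{$D$ is of maximal class at each equiregular point at which there is no nonzero $Z\in D$ with $[Z,[Z,D]]\subset D^2$} (Theorem \ref{crit}). In rank $2$ the absence of such $Z$ means precisely that the cube is $5$-dimensional, so this is the rank $3$ counterpart of the theorem of Day and Zelenko. For all these distributions the canonical frame of \cite{DZ3} exists near generic points with no further assumptions. We do not treat ranks greater than $3$, nor the conjecture on maximal symmetry stated in \cite{DDZ}.

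The closest precedent for Theorem \ref{main} is the correspondence between $(2,3,5)$-distributions and fields of Legendrian curves on contact $5$-manifolds \cite{IKTY,HL}. In its simplest case our construction involves cone structures with a conic connection, as in the Hwang--Mok theory of varieties of minimal rational tangents (see \cite{HN} and Remark \ref{k2}).

The paper is organized as follows. Section \ref{jacsec} recalls the curves of flags attached to $D$, and section \ref{mainsec} contains the statements. If the corank is $c$, the space of abnormal trajectories carries a distribution of corank $c$, and the same curve of flags is compatible with all of its Levi forms. In section \ref{lagsec} we show that for $c\ge2$ this forces the existence of a canonical Lagrangian foliation. Its leaf space is $Y$. The points of a leaf are hyperplanes in a fixed vector space, and each hyperplane carries a projective curve. The main step, made in section \ref{hypsec}, is to prove that all these curves lie on a single surface. The two theorems are proved in sections \ref{proof1} and \ref{proof2}, and section \ref{exsec} gives examples.

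\section{The Jacobi flag and the class of a distribution}\label{jacsec}

All constructions are local, and ``generic'' refers to an open dense set. We shrink neighborhoods without comment, so that the distributions under consideration have constant rank and the functions under consideration vanish either identically or nowhere.

\subsection{Corank}
Let $P=D^\perp\setminus(D^2)^\perp\subset T^*M$, let $\pi\colon P\to M$ be the projection, and put $V=\ker d\pi$ and $\pi^*D=(d\pi)^{-1}D$. Let $\sigma$ be the differential of the Liouville form restricted to $P$. Its kernel $C$ is a line distribution, and $\pi_*C(\lambda)$ is the kernel of the form $\lambda([\cdot,\cdot])$ on $D$ (see \cite[Lemma 1]{DZ3}). The integral curves of $C$ are the regular abnormal extremals.

Let $X$ be a nonvanishing section of $C$. Denote by $J(\lambda)$ the span of the values at $\lambda$ of the fields $(\ad X)^jv$, where $j\ge0$ and $v$ is a section of $\pi^*D$. Set
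\[
c(\lambda)=n-\dim\pi_*J(\lambda),\qquad c(q)=\min_{\pi(\lambda)=q}c(\lambda).
\]
We have $c(\lambda)\geq1$, since $\lambda$ annihilates $\pi_*J(\lambda)$. The minimum is attained on a Zariski open subset of the fiber, since $X$ can be chosen polynomial on the fibers. For generic $\lambda$ the number $c(\lambda)$ is the dimension of the space of abnormal lifts of a short arc of the trajectory, that is, its corank. The distribution is \emph{of maximal class at $q$} if $c(q)=1$.

\subsection{The flag}
Choose a function $t$ on $M$ with $dt(\pi_*C)\ne0$ and normalize $X$ by $Xt=1$. For a vector field $v$ in $\ker dt$ write $v'=[X,v]$. This field is again in $\ker dt$. The form $\sigma$ is nondegenerate on $\ker dt$, and $X\sigma(u,v)=\sigma(u',v)+\sigma(u,v')$. Define
\[
W_0=V,\qquad W_{j+1}=W_j+W_j'\ \ (j\ge0),\qquad W_{j-1}=\{v\in W_j: v'\in W_j\}\ \ (j\le0).
\]
Since $D^2$ has rank $6$, the map $\lambda\mapsto\pi_*C(\lambda)$ is a submersion of each fiber of $P$ to $\PP(D(q))$. Hence $W_1=\pi^*D\cap\ker dt$, which is the skew-orthogonal complement $W_0^\angle$ of $W_0$ in $\ker dt$. By induction $W_j^\angle=W_{1-j}$ for all $j$.

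Put $\gr_j=W_j/W_{j-1}$. Differentiation induces linear maps $\gr_j\to\gr_{j+1}$, which are injective for $j\le0$ and surjective for $j\ge0$. Moreover, $\gr_j$ is dual to $\gr_{2-j}$ and $\dim\gr_1=2$. So there are integers $k\ge2$ and $l\ge0$ such that $\dim\gr_j$ equals $2$ for $|j-1|<k$, equals $1$ for $k\le|j-1|<k+l$, and equals $0$ otherwise. The pair $(k,l)$ is the type of the Young diagram of \cite{DZ3}. With $c=c(\lambda)$ we have
\begin{equation}\label{dims}
n=r+c+2,\qquad\text{where } r=2k+l-1 .
\end{equation}
The following lemma is taken from \cite{DZ2,DDZ}.

\begin{lem}\label{inv}
$[W_{-i},W_j]\subset W_j$ for $1\le j\le i+1$.
\end{lem}
\begin{proof}
Vertical fields preserve $\pi^*D$ and $t$, which gives the case $j=1$. The step from $j$ to $j+1$ follows from $[u,v']=[u,v]'-[u',v]$.
\end{proof}

\subsection{The space of abnormal trajectories}
The intersection $\Lambda$ of all $W_j$ has rank $c$ and consists of the fields all of whose derivatives lie in $V$. It is therefore integrable and $X$-invariant. It preserves $W_j$ for $j\le0$ because $V$ is integrable, and for $j\ge1$ by Lemma \ref{inv}. Thus $t$, $X$, $\pi$ and the $W_j$ descend to the leaf space $U=P/\Lambda$. \emph{From now on these letters denote the objects on $U$.} Let $E$ be the largest of the $W_j$. It has rank $2r$.

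The space $\Gamma$ of integral curves of $X$ in $U$ is the space of abnormal trajectories, and $U=\Gamma\times\{\text{an interval}\}$. Since $E'\subset E$, we may regard $E$ as a distribution of corank $c$ on $\Gamma$. Its sections over $U$ are sections over $\Gamma$ depending on $t$, and the prime is the derivative in $t$. The distribution $E$ is bracket generating on $\Gamma$, because $E+\langle X\rangle\supset\pi^*D$.

Pull the Liouville form back by an $X$-invariant section of $P\to U$. We obtain a $1$-form $\theta$ on $\Gamma$ which annihilates $E$ and for which $d\theta|_E$ is the symplectic form induced by $\sigma$. We denote this form by $\sigma$ as well. By Lemma \ref{inv}, every $1$-form $\mu$ on $\Gamma$ which annihilates $E$ satisfies
\begin{equation}\label{iso}
d\mu(W_0,W_1)=0 .
\end{equation}

\section{Fields of projective surfaces and the main results}\label{mainsec}

A \emph{field of surfaces} on a manifold $Y$ is a submanifold $S\subset\PP(TY)$ which projects submersively to $Y$ with $2$-dimensional fibers $S_y$. For $k\ge2$ let $\rho\colon J^{k-1}(S)\to Y$ be the bundle of $(k-1)$-jets of unparametrized curves in the surfaces $S_y$. Coordinates $(t,\vf_0)$ on $S_y$ induce coordinates $(t,\vf_0,\dots,\vf_{k-1})$ on the fibers of $\rho$. The Cartan distribution $\G\subset\ker d\rho$ is spanned by
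\begin{equation}\label{cartan}
\mathsf X=\partial_t+\sum_{i=0}^{k-2}\vf_{i+1}\partial_{\vf_i},\qquad \mathsf Z=\partial_{\vf_{k-1}} .
\end{equation}
Let $f(y,t,\vf_0)\in T_yY$ represent the points of $S_y$. Put $f_b=\mathsf X^bf$ and $w=\partial f/\partial\vf_0$. The spaces $O_b=\langle f_0,\dots,f_b\rangle$, $b\le k-1$, form the osculating flag of a jet. The jet is called \emph{regular} if $f_0,\dots,f_{k-1},w$ are linearly independent.

\begin{defn}\label{osc}
An \emph{osculating fibration of order $k$} over $(M,D)$ consists of a field of surfaces $S$ on a manifold $Y$, an open set $\K\subset J^{k-1}(S)$ of regular jets, and a submersion $\pi\colon\K\to M$, such that
\begin{enumerate}
\item[(O1)] $d\rho$ maps $\ker d\pi$ isomorphically onto $O_{k-2}$;
\item[(O2)] $d\rho$ maps $\pi^*D$ onto $O_{k-1}$ with kernel $\G$.
\end{enumerate}
\end{defn}

It follows that $\dim Y=n-2$ and $\pi^*D=\ker d\pi+\G+[\G,\ker d\pi]$. In particular, $D$ is determined by the triple $(Y,S,\pi)$. A curve in $S_y$ whose jets lie in $\K$ is mapped by $\pi$ to a curve tangent to $D$. We call the latter its \emph{image} in $M$.

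\begin{thm}\label{main}
Let $D$ be a $(3,6,\dots)$-distribution.
\begin{enumerate}
\item Assume that $c(q)=c\ge2$ on an open set, and let $\lambda$ be a generic point of $P$ over this set, with Young diagram of type $(k,l)$. Then $l\ge1$, and the germ of $P$ at $\lambda$ canonically determines an osculating fibration of order $k$ over a neighborhood of $\pi(\lambda)$. Each $S_y$ spans a subspace of codimension $c-1$ in $T_yY$. The trajectories of the extremals close to $\lambda$ are the images of the hyperplane sections of the surfaces $S_y$.
\item Conversely, assume that $D$ admits an osculating fibration with $S\subset\PP(H)$ for a distribution $H\subset TY$ of corank $c-1\geq 1$. Then $c(q)\ge c$ for all $q\in\pi(\K)$, so $D$ is not of maximal class at these points.
\end{enumerate}
\end{thm}

Recall that $q$ is \emph{equiregular} if all $D^j$ have constant rank near $q$. The Tanaka symbol at such a point is the graded nilpotent Lie algebra $\m=\bigoplus_{j\geq1}\m_{-j}$, where $\m_{-j}=D^j(q)/D^{j-1}(q)$.

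\begin{thm}\label{crit}
Let $q$ be an equiregular point of a $(3,6,\dots)$-distribution $D$, with Tanaka symbol $\m$. If there is no nonzero $Z\in\m_{-1}$ such that
\begin{equation}\label{ZZ}
[Z,[Z,\m_{-1}]]=0,
\end{equation}
then $D$ is of maximal class at $q$.
\end{thm}

The hypothesis has a simple meaning in linear algebra. Fix a volume form on $\m_{-1}$. Every linear functional on $\m_{-3}$ has the form
\begin{equation}\label{B}
[x,[y,z]]\mapsto\operatorname{vol}(Bx,y,z)
\end{equation}
for a unique endomorphism $B$, which is traceless by the Jacobi identity. So $\m_{-3}^*$ is a subspace of $\sll_3(\R)$ (cf.\ \cite{DDZ}), and \eqref{ZZ} says that \emph{$Z$ is a common eigenvector of $\m_{-3}^*$}. A generic subspace of dimension at least $2$ has no common eigenvector. No subspace of dimension at least $7$ has one. Hence \emph{the class is maximal whenever $\dim D^3(q)\ge13$}, whatever the longer brackets are. Example \ref{sharp} shows that $12$ is not enough.

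\section{The Lagrangian foliation on the space of trajectories}\label{lagsec}

In this section $c\ge2$. We begin with an elementary fact about curves of flags.

\begin{lem}\label{skew}
Let $f(t)$ be a curve in an $r$-dimensional vector space, possibly depending on parameters, whose derivatives $f_b=f^{(b)}$ span this space. Let $\beta\ne0$ be a skew-symmetric form, independent of $t$, for which $\langle f_0,\dots,f_m\rangle$ is isotropic. Then near a generic point there are an integer $\kappa\ge m+1$ and a function $\varepsilon\ne0$ such that
\begin{equation}\label{kappa}
\beta(f_a,f_b)=\begin{cases}0,& a+b\le2\kappa-2,\\ (-1)^a\varepsilon,& a+b=2\kappa-1.\end{cases}
\end{equation}
In particular, the Gram matrix of $f_0,\dots,f_{2\kappa-1}$ is nondegenerate and $r\ge2\kappa$.
\end{lem}
\begin{proof}
Take the smallest value of $a+b$ for which some $\beta(f_a,f_b)$ is nonzero. Differentiating the preceding relations, we see that these entries alternate in sign. Since $\beta(f_a,f_a)=0$, the value is odd, say $2\kappa-1$. Finally, $\beta(f_{\kappa-1},f_\kappa)\ne0$ gives $\kappa>m$.
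\end{proof}

For a $1$-form $\mu$ on $\Gamma$ annihilating $E$, define $R_\mu\in\operatorname{End}E$ by $d\mu(u,v)=\sigma(R_\mu u,v)$. It depends only on the value of $\mu$ at a point, is self-adjoint with respect to $\sigma$, and commutes with differentiation in $t$. By \eqref{iso} it preserves $W_0$, and hence all $W_j$. On the symplectic plane $\gr_1$ a self-adjoint operator is a scalar $a(\mu)$. Each $\gr_j$ embeds into $\gr_1$ or is a quotient of it, so $R_\mu$ acts by the same scalar on every $\gr_j$. In particular, $a(\mu)=\operatorname{tr}R_\mu/2r$ does not depend on $t$.

Let $\widehat E\supset E$ be the distribution on $\Gamma$ annihilated by the forms with $a(\mu)=0$. As $a(\theta)=1$, we have $\widehat E=E\oplus\langle\zeta\rangle$ for a vector field $\zeta$ with $\theta(\zeta)=1$. By construction
\begin{equation}\label{lower}
R_\mu W_j\subset W_{j-1}\qquad\text{for all }\mu\in\widehat E^\perp .
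\end{equation}

\begin{lem}\label{nonzero}
Near a generic point there is $\mu\in\widehat E^\perp$ with $R_\mu\ne0$.
\end{lem}
\begin{proof}
Otherwise, on an open set, $d\mu|_E=0$ for all $\mu\in\widehat E^\perp$, and $[u,v]\equiv-\sigma(u,v)\zeta \pmod E$ for $u,v\in E$. Evaluating $d(d\mu)=0$ on $E$, we get $\sigma\wedge(i_\zeta d\mu)|_E=0$. Since $2r\ge4$, this gives $(i_\zeta d\mu)|_E=0$. Thus $\widehat E$ is integrable. It has corank $c-1\ge1$ and contains the bracket generating distribution $E$, which is impossible.
\end{proof}

Fix such a form $\mu$. By \eqref{lower}, $R_\mu$ kills the smallest nonzero member of the flag. If $l=0$, the derivatives of this member span $E$, and then $R_\mu=0$. Therefore $l\ge1$.

Let $e$ span $W_{2-k-l}$, put $e_a=e^{(a)}$, complete $e_0,\dots,e_l$ by a field $f$ to a basis of $W_{2-k}$, and put $f_b=f^{(b)}$. The fields $e_a,f_b$ span $E$. The maps $\gr_{j-1}\to\gr_j$ are injective for $j\le k$, so
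\begin{equation}\label{basis}
W_j=\langle e_0,\dots,e_{r-k-1+j}\rangle\oplus\langle f_0,\dots,f_{k-2+j}\rangle\qquad(j\le k),
\end{equation}
and the listed fields are independent. Let $L$ be the span of all $e_a$, $a\geq 0$. Since $L'\subset L$, it is a distribution on $\Gamma$. By \eqref{lower},
\begin{equation}\label{ker}
d\nu(L,E)=0\qquad\text{for all }\nu\in\widehat E^\perp .
\end{equation}

\begin{lem}\label{lagr}
$L$ is a Lagrangian subbundle of $E$ with basis $e_0,\dots,e_{r-1}$, and $f_0,\dots,f_{r-1}$ is a basis of $E/L$. Moreover, $\sigma(e_a,f_b)=0$ for $a+b<r-1$ and $\sigma(e_a,f_b)\neq0$ for $a+b=r-1$.
\end{lem}
\begin{proof}
The field $R_\mu f$ is nonzero and lies in $W_{1-k}$. So $R_\mu f=\sum_{a\le s}\alpha_ae_a$ with $\alpha_s\ne0$ and $s<l$. Differentiating, we get $L=\langle e_0,\dots,e_{s-1}\rangle+\im R_\mu$. The field $e$ is skew-orthogonal to the first summand because $W_0$ is isotropic, and to the second because $R_\mu e=0$. Differentiation of $\sigma(e,L)=0$ shows that $L$ is isotropic. It contains the $r$ independent fields $e_0,\dots,e_{r-1}$, so it is Lagrangian.

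The quotient $E/L$ is spanned by the derivatives of $f$, hence by the first $r$ of them. The vanishing of $\sigma(e_a,f_b)$ for $a+b<r-1$ follows from $W_j^\angle=W_{1-j}$. The nonvanishing for $a+b=r-1$ then follows from the nondegeneracy of the pairing of $L$ with $E/L$.
\end{proof}

\begin{prop}\label{integr}
$L$ is integrable and $[L,\widehat E]\subset\widehat E$.
\end{prop}
\begin{proof}
Let $u,v\in L$ and $x\in E$. By \eqref{ker} we have $[u,x]\equiv-\sigma(u,x)\zeta\pmod E$, and in particular $[u,v]\in E$. For $\nu\in\widehat E^\perp$ the identity $d(d\nu)(u,v,x)=0$ therefore reads
\begin{equation}\label{dd}
d\nu([u,v],x)=\sigma(v,x)\,d\nu(\zeta,u)-\sigma(u,x)\,d\nu(\zeta,v).
\end{equation}
Take $u=e$, $v=e_{r-k-1}$ and $x=f_k$. Both $u$ and $v$ lie in the integrable distribution $W_0$, so $[u,v]\in L+\langle f_0,\dots,f_{k-2}\rangle$. By \eqref{iso}, the form induced by $d\nu$ on $E/L$ is zero or satisfies Lemma \ref{skew} with $m=k-1$. In both cases the left side of \eqref{dd} vanishes. On the right, $\sigma(v,x)\ne0$, while $\sigma(u,x)=0$ because $k<r-1$. Hence $d\nu(\zeta,e)=0$. Differentiating in $t$, we get $d\nu(\zeta,L)=0$, which together with \eqref{ker} proves $[L,\widehat E]\subset\widehat E$.

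Now \eqref{dd} shows that $[L,L]\subset\ker R_\mu$. On the other hand, $e\in W_{1-k}$ and $L\subset W_k$, so Lemma \ref{inv} gives
\[
[e,L]\subset W_k=L\oplus\langle f_0,\dots,f_{2k-2}\rangle .
\]
By Lemma \ref{skew} we have $W_k\cap\ker R_\mu=L$. Thus $[e,L]\subset L$. The bracket $\wedge^2L\to E/L$ is a tensor on $\Gamma$, and it vanishes on $e\wedge L$. Differentiation in $t$ shows that it vanishes identically.
\end{proof}

\begin{rem}
Since $k\geq2$ and $l\ge1$, formula \eqref{dims} gives $n\ge8$ when $c\geq 2$. This recovers the result of \cite{DDZ} for $n=6,7$. $\Box$
\end{rem}

\section{Curves of flags in the hyperplanes of a vector space}\label{hypsec}

Let $H$ be a vector space of dimension $r+1$. Suppose that for each hyperplane $\vartheta$ in an open subset of $\PP(H^*)$ we are given a curve $t\mapsto f(\vartheta,t)\in\vartheta$, depending smoothly on $\vartheta$, whose derivatives $f_0,\dots,f_{r-1}$ form a basis of $\vartheta$. Put $O_b=\langle f_0,\dots,f_b\rangle$.

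For $j\le r-1$ let $T_j$ be the space of vectors $v$, tangent to the manifold of pairs $(\vartheta,t)$, such that the derivative $v(f_b)$ lies in $\vartheta$ for all $b<j$. It has codimension $j$ and contains $\partial_t$. For $m\le r-2$ regard $O_m$ as a map to a Grassmannian, and let $N_m$ be the kernel of its differential. Then $N_m\subset T_{m+1}$ and $\partial_t\notin N_m$. So this map has rank at least $m+2$, with equality if and only if $T_{m+1}=N_m\oplus\langle\partial_t\rangle$. For $m\geq 1$ consider the conditions
\begin{enumerate}
\item[$(\mathrm a_m)$] the map $O_m$ has rank $m+2$;
\item[$(\mathrm b_m)$] $v(f_b)\in O_m$ for all $v\in T_m$ and $b<m$.
\end{enumerate}
They do not depend on the parametrizations of the curves.

\begin{prop}\label{surface}
Assume that $(\mathrm a_m)$ and $(\mathrm b_m)$ hold for some $m\ge1$. Assume also that all spaces $O_m$ are isotropic for a fixed skew-symmetric form $\beta$ on $H$ which is nonzero on the hyperplanes $\vartheta$. Then the map $(\vartheta,t)\mapsto[f]\in\PP(H)$ has rank $2$. In other words, the curves are the hyperplane sections of one surface.
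\end{prop}

\begin{proof}
We prove the assertion for $m=1$, and we show that for $m\ge2$ the hypotheses imply $(\mathrm a_{m-1})$ and $(\mathrm b_{m-1})$. By continuity it suffices to work near generic points. Let $\kappa$ and $\varepsilon$ be as in Lemma \ref{skew}, so that $r\ge2\kappa\ge2m+2$.

\smallskip
\emph{Step 1. Structure equations.} The distribution $N_m$ is integrable and does not contain $\partial_t$. Reparametrize the curves so that $t$ is constant along $N_m$. Write $H=\R^r\oplus\R$, let $\vartheta$ be the graph of $p\in(\R^r)^*$, and write $f_b=(g_b,\langle p,g_b\rangle)$. For $0\le i\le r-1$ define the vector field $\partial_i$ by $\partial_it=0$ and $\langle\partial_ip,g_b\rangle=\delta_{ib}$, $0\le b\le r-1$. Define functions $A^b_{i,a}$ by $\partial_ig_b=\sum_{a=0}^{r-1}A^b_{i,a}g_a$. Then
\begin{equation}\label{df}
\partial_if_b=\sum_aA^b_{i,a}f_a+\delta_{ib}\,(0,1).
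\end{equation}
Thus $T_j=\langle\partial_t,\partial_j,\dots,\partial_{r-1}\rangle$ and $N_m=\langle\partial_{m+1},\dots,\partial_{r-1}\rangle$.

Let $g_r=\sum_{a<r}\gamma_ag_a$. Then $[\partial_i,\partial_t]=\partial_{i-1}+\gamma_i\partial_{r-1}$ for $i\geq1$. Applying this to $g_b$ we get, for $i,a\geq1$,
\begin{equation}\label{R}
A^{b+1}_{i,a}=\partial_tA^b_{i,a}+A^b_{i-1,a}+A^b_{i,a-1}+\gamma_iA^b_{r-1,a}+\gamma_aA^b_{i,r-1}.
\end{equation}
Differentiating the forms $\langle dp,g_s\rangle$, we find $[\partial_i,\partial_j]=\sum_s(A^s_{j,i}-A^s_{i,j})\partial_s$. Applying this to $g_b$ we get
\begin{equation}\label{F}
\partial_iA^b_{j,a}-\partial_jA^b_{i,a}+\sum_s\bigl(A^b_{j,s}A^s_{i,a}-A^b_{i,s}A^s_{j,a}\bigr)=\sum_s\bigl(A^s_{j,i}-A^s_{i,j}\bigr)A^b_{s,a}.
\end{equation}

\smallskip
\emph{Step 2. Linear consequences.} We claim that
\begin{equation}\label{Z}
A^b_{i,a}=0\qquad\text{if } b\le m,\quad i,a>b,\quad i+a\ge2m+1 .
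\end{equation}
For $i,a>m$ this is $(\mathrm a_m)$, and for $i=m$ it is $(\mathrm b_m)$. For $a=m$ it follows from these two cases and \eqref{R} with lower indices $(i,m+1)$. We continue by descending induction on $\min(i,a)$. If $i<m$, use \eqref{R} with lower indices $(i+1,a)$. If $a<m$, use it with $(i,a+1)$. In both cases all terms other than $A^b_{i,a}$ vanish by the induction hypothesis. This proves \eqref{Z}.

If $m=1$, then \eqref{df} and \eqref{Z} give $\partial_if\in O_1$ for all $i\ge1$, while $\partial_0f\notin\vartheta$. So $[f]$ has rank $2$. From now on $m\ge2$.

Put $h_b=A^b_{m,m}$ for $b<m$. Equation \eqref{R} with $i+a=2m+1$, together with \eqref{Z}, gives
\begin{equation}\label{alt}
A^b_{i,a}=(-1)^{m-a}h_b\qquad\text{if } i,a>b,\quad i+a=2m .
\end{equation}

\smallskip
\emph{Step 3. The form $\beta$ forces $h_0=0$.} Let $\xi_{a,b}=\sum_i\beta(f_a,\partial_if_b)\,g_i$. This is the $1$-form $\beta(f_a,df_b)$ in the variables $p$, regarded as a vector in $\R^r$. Hence $\partial_t\xi_{a,b}=\xi_{a+1,b}+\xi_{a,b+1}$. Differentiating \eqref{kappa} in $p$, we get $\xi_{a,b}=\xi_{b,a}$ for $a+b\le2\kappa-2$. So the vectors $\xi_a=\xi_{a,0}$ satisfy
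\begin{equation}\label{selfdual}
\xi_a=\xi_{0,a}=\sum_{s=0}^a(-1)^s\binom as\partial_t^{a-s}\xi_s\qquad(a\le2\kappa-2).
\end{equation}

Suppose that $h_0\ne0$. Put $N=2\kappa-2m$, an even number with $2\le N\le2\kappa-4$, and put $\eta=(-1)^{m-1}\varepsilon h_0\neq0$. Formulas \eqref{kappa}, \eqref{Z} and \eqref{alt} give
\[
\xi_a\in\langle g_0\rangle\ \ (a<N),\qquad \xi_N\in\eta g_1+\langle g_0\rangle,\qquad \xi_{N+1}\in\eta g_2+\langle g_0,g_1\rangle .
\]
Let $j\le N$ be the smallest index with $\xi_j\ne0$. By \eqref{selfdual} with $a=j$ and $a=j+1$, the index $j$ is even and
\[
2\xi_{j+1}=(j+1)\,\partial_t\xi_j .
\]
If $j<N$, then $j+1<N$. In this case the left side lies in $\langle g_0\rangle$ and the right side does not. If $j=N$, the coefficients of $g_2$ give $2=N+1$. Both cases are impossible, so $h_0=0$.

\smallskip
\emph{Step 4. Quadratic consequences.} We prove by induction on $b=0,\dots,m-2$ that
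\begin{equation}\label{hyp}
h_s=0\ \text{ for } s\le b,\qquad A^s_{m-1,m}=A^s_{m,m-1}=0\ \text{ for } s<b .
\end{equation}
Step 3 is the case $b=0$. Assume \eqref{hyp} for some $b\le m-2$. Then
\begin{equation}\label{Zb}
A^b_{i,a}=0\qquad\text{if } i,a>b,\quad i+a\ge2m .
\end{equation}
Put $d=2m-1-b\ge m+1$ and $h=h_{b+1}$, and let $u_a=A^b_{2m-1-a,a}$ for $b<a<d$. By \eqref{R} and \eqref{alt} we have $u_a+u_{a-1}=(-1)^{m-a}h$ for $b+1<a<d$. Therefore
\[
u_a=(-1)^{m-a}\ell(a),
\]
where $\ell$ is an affine function of $a$ with slope $h$.

Put $\omega_s=A^s_{s,d}$. For $b\le s<m$, equation \eqref{R} gives $\omega_{s+1}=\omega_s+A^s_{s+1,d-1}$. The last term equals $u_{d-1}$ for $s=b$, equals $(-1)^{m-d+1}h$ for $s=b+1$, and vanishes for larger $s$. So, with the same sign in both formulas,
\begin{equation}\label{omega}
\omega_{b+1}-\omega_b=\pm\ell(d-1),\qquad \omega_s-\omega_b=\pm\ell(d)\quad(b+2\le s\le m).
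\end{equation}

Now take $(i,j,a)=(m,m-1,d)$ in \eqref{F}. The derivative terms vanish by \eqref{Zb}. Each of the three sums reduces to one term:
\begin{itemize}
\item in $A^b_{m-1,s}A^s_{m,d}$ the first factor vanishes for $s>m$, and the second for $s<m$;
\item in $A^b_{m,s}A^s_{m-1,d}$ the first factor vanishes for $s>m-1$, and the second for $s<m-1$ (by \eqref{Z} if $b<m-2$, and by \eqref{alt} and \eqref{hyp} if $b=m-2$);
\item in $(A^s_{m-1,m}-A^s_{m,m-1})A^b_{s,d}$ the first factor vanishes for $s<b$, and the second for $s>b$.
\end{itemize}
We obtain $u_m\omega_m-u_{m-1}\omega_{m-1}=(u_m-u_{m-1})\omega_b$, that is,
\begin{equation}\label{Q1}
\ell(m)(\omega_m-\omega_b)+\ell(m-1)(\omega_{m-1}-\omega_b)=0 .
\end{equation}

Let first $b\le m-3$. Then \eqref{omega} and \eqref{Q1} give
\begin{equation}\label{Q2}
\ell(m-\tfrac12)\,\ell(d)=0 .
\end{equation}
Next take $(i,j,a)=(d-1,m,m)$ in \eqref{F}, noting that $d-1\ge m+1$. The derivative terms vanish again. The products $A^b_{m,s}A^s_{d-1,m}$ and $(A^s_{m,d-1}-A^s_{d-1,m})A^b_{s,m}$ vanish for $s<m$ by \eqref{Z} and for $s\ge m$ by \eqref{Zb}. The product $A^b_{d-1,s}A^s_{m,m}$ vanishes for $s\le b$ by \eqref{hyp} and for $s>b+1$ by \eqref{Zb}. What remains is $\ell(b+1)\,h=0$.

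If $h\ne0$, then $b+1$ is the only zero of $\ell$. This contradicts \eqref{Q2}, because $b+1<m-\frac12<d$. Hence $h=0$. Then $\ell$ is constant, and it vanishes by \eqref{Q2}. This proves \eqref{hyp} for $b+1$ and completes the induction.

Finally let $b=m-2$, so that $d=m+1$. Then \eqref{omega} and \eqref{Q1} give
\[
0=\ell(m)\ell(m+1)+\ell(m-1)\ell(m)=2\ell(m)^2 .
\]
So $A^{m-2}_{m-1,m}=0$ as well.

\smallskip
\emph{Step 5. Descent.} We have shown that $A^b_{i,a}=0$ for $b\le m-2$, $i\ge m-1$ and $a\ge m$. By \eqref{df} this is $(\mathrm b_{m-1})$. Among the functions $A^b_{i,a}$ with $b\le m-1$ and $i,a\ge m$, only $h_{m-1}$ can be nonzero. Hence $\partial_m-h_{m-1}\partial_t$ and $\partial_{m+1},\dots,\partial_{r-1}$ lie in $N_{m-1}$, which gives $(\mathrm a_{m-1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{Construction of the fibration}
We saw in section \ref{lagsec} that $l\ge1$. By Proposition \ref{integr} we can form the leaf space $Y=\Gamma/L$, of dimension $r+c=n-2$, and $\widehat E$ descends to a distribution $H\subset TY$ of rank $r+1$ and corank $c-1$.

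The fiber $U_y$ of $U\to Y$ is tangent to $L\oplus\langle X\rangle$. A section $x$ of $\widehat E$ over $U$ projects to a function on $U_y$ with values in the fixed vector space $H_y$. The derivative of this function along a field $v\in L\oplus\langle X\rangle$ is the projection of $[v,x]$.

At each point of the leaf of $L$ over $y$, the space $E$ projects to a hyperplane $\vartheta\subset H_y$. For $u\in L$ and $x\in E$ we have $[u,x]\equiv-\sigma(u,x)\zeta\pmod E$, and $\sigma$ pairs $L$ and $E/L$ nondegenerately. So the leaf is mapped to $\PP(H_y^*)$ by a local diffeomorphism. Thus $U_y$ is a manifold of pairs $(\vartheta,t)$, and the projection of $f$ is a family of curves as in section \ref{hypsec}. By \eqref{basis} and Lemma \ref{lagr}, the spaces $O_{k-2}$ and $O_{k-1}$ are the projections of $W_0$ and $W_1$, and
\[
T_k=\langle X\rangle\oplus(L\cap W_0),\qquad T_{k-1}=\langle X\rangle\oplus(L\cap W_1).
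\]
The inclusion $[W_0,W_1]\subset W_1$ now gives both $(\mathrm a_{k-1})$, with $N_{k-1}=L\cap W_0$, and $(\mathrm b_{k-1})$. The form $\mu$ of Lemma \ref{nonzero} may be chosen as the pullback of a form on $Y$. Then $\beta=d\mu|_{H_y}$ is nonzero on $\vartheta$, and $O_{k-1}$ is isotropic by \eqref{iso}.

By Proposition \ref{surface}, the image of $[f]\colon U\to\PP(H)$ is a field of surfaces $S$. By \eqref{df}, $S_y$ is transversal to $\vartheta$, and the curve in $\vartheta$ is the corresponding hyperplane section. Since this curve spans $\vartheta$, the surface $S_y$ spans $H_y$. The $(k-1)$-jets of the curve are regular, by transversality.

Taking these jets defines a map $\jmath\colon U\to J^{k-1}(S)$ over $Y$. On $U_y$ the map $O_{k-1}$ factors through $\jmath$ and has rank $k+1$, which is the dimension of the fibers of $\rho$. Hence $\jmath$ is a submersion onto an open set $\K$, and $\ker d\jmath=L\cap W_0$. This kernel lies in $W_0=\ker d\pi$, so $\pi$ descends to $\K$, and (O1) holds.

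On $U$ we have $\pi^*D=W_1\oplus\langle X\rangle$. So on $\K$ the map $d\rho$ sends $\pi^*D$ onto $O_{k-1}$, with the $2$-dimensional kernel $\jmath_*T_{k-1}$. The preimage of $\G$ under $d\jmath$ contains $X$ and $\ker d\jmath$, and it is preserved by the sections of $\ker d\jmath$. Therefore it contains $e_{r-k}=[X,e_{r-k-1}]$, and thus all of $T_{k-1}$. This proves (O2).

By construction the trajectories are the images of the hyperplane sections. The distributions $W_j\oplus\langle X\rangle$ do not depend on the auxiliary function $t$. Hence neither do $L$, $Y$, $S$ and $\pi$. This proves part (1).

\subsection{The converse}
Let $Q$ be the manifold of pairs $(z,p)$, where $z\in\K$ and $p\in T^*_{\rho(z)}Y$ is a covector with $p(O_{k-1})=0$ and $p(w)\ne0$. It has dimension $(n+k-1)+(n-2-k)=2n-3=\dim D^\perp$. The conditions on $p$ say that $z$ is the jet of a transversal section of $S_y$ by the hyperplane $\ker p$. So the projection $\Psi\colon Q\to T^*Y$ is a submersion whose fibers are these sections.

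By (O2) we have $\rho^*p=\pi^*\lambda$ for a unique $\lambda\in D^\perp$. This defines a map $\Phi\colon Q\to D^\perp$, and the pullbacks of the Liouville forms by $\Phi$ and $\Psi$ coincide. Hence the kernel of $\Phi^*\sigma$ is the tangent line to the fiber of $\Psi$. This line projects isomorphically to a line in $\G$, and $\G\cap\ker d\pi=0$ by (O1). So it is not contained in $\ker d\Phi$. Since $\ker d\Phi\subset\ker\Phi^*\sigma$, the map $\Phi$ is a local diffeomorphism. It takes the fibers of $\Psi$ to regular abnormal extremals.

Varying $p$ in the $c$-dimensional space $\R p+H_y^\perp$ changes neither the section of $S_y$ nor its image in $M$. These variations therefore form an $X$-invariant subbundle of $V$ of rank $c$. It is skew-orthogonal to $\pi^*D$, hence to $J(\lambda)$, and so $c(\lambda)\ge c$. This holds on a nonempty open subset of the fiber of $P$ over any $q\in\pi(\K)$. Consequently $c(q)\ge c$. \qed

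\section{Proof of Theorem \ref{crit}}\label{proof2}

\begin{lem}\label{arc}
Assume that $D$ admits an osculating fibration, and let $\m$ be the symbol at an equiregular point $q\in\pi(\K)$. Then either \eqref{ZZ} has a nonzero solution, or there is an arc in $\PP(\m_{-1})$ without inflection points such that $[Z,[Z,\Pi]]=0$ for each point $[Z]$ of the arc, where the plane $\Pi\subset\m_{-1}$ represents the tangent line at $[Z]$.
\end{lem}
\begin{proof}
Each point of $\pi^{-1}(q)$ gives a vector $Z=\pi_*\mathsf Z$ and a plane $\Pi=\pi_*\G$ in $D(q)$. The map $\pi$ immerses the fibers of $\rho$ into $M$ and sends $\G$ into $D$. Since $[\mathsf Z,[\mathsf Z,\mathsf X]]=0$ by \eqref{cartan}, we have $[Z,[Z,\Pi]]=0$ in $\m$.

Let $v$ be the section of $\ker d\pi$ with $\rho_*v=f_{k-2}$. The brackets $[\mathsf Z,v]$ and $[\mathsf X,v]$ lie in $\pi^*D$, and $d\rho$ sends them to $0$ and $f_{k-1}$, respectively. So $[\mathsf Z,v]\in\G$, while $[\mathsf X,v]\notin\G+\ker d\pi$. Thus, along an integral curve of $v$, the derivative of $Z$ lies in $\Pi$, and the derivative of $\Pi$ is nonzero. If $[Z]$ is constant along the curve, the planes $\Pi$ span $D(q)$ and \eqref{ZZ} holds. Otherwise $[Z]$ traces the required arc on some subinterval.
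\end{proof}

\begin{rem}\label{k2}
For $k=2$ we also have $[\mathsf X,[\mathsf X,\mathsf Z]]=0$, so every $B\in\m_{-3}^*$ preserves all the planes $\Pi$. If these were tangent to an arc without inflections, we would get $\m_{-3}=0$ and $n=6$. So for $n>6$ the line $[Z]$ is locally constant on the fibers of $\pi$, and $\ker d\pi$ descends to a line field on $S$. Thus $Y$ carries a family of curves, one in each direction belonging to $S$. This is a conic connection in the sense of \cite{HN}. $\Box$
\end{rem}

\begin{lem}\label{loop}
Let $\m$ be a finite-dimensional graded quotient of $\mathfrak l=\sll_2(\R)\otimes x\R[x]$, where $\deg x=-1$, with $\dim\m_{-1}=\dim\m_{-2}=3$. Then the left-invariant distribution $\m_{-1}$ on the corresponding group is of maximal class.
\end{lem}
\begin{proof}
Let $s$ be the step of $\m$. Using the Killing form, we write a covector annihilating $\m_{-1}$ as a polynomial $\mu(z)=\sum_{i=2}^s\mu_iz^i$ with $\mu_i\in\sll_2$. The abnormal lifts of a curve with control $u(t)\in\sll_2$ satisfy
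\begin{equation}\label{lax}
\dot\mu_i=[\mu_{i+1},u]\quad(i\ge1),\qquad\mu_1=0 .
\end{equation}
For a generic extremal $\lambda$ we may take $u=\lambda_2$, and the Killing square of $u$ is a nonzero constant. Moreover, $\lambda(z)$ has degree $s$. Since $\lambda_2$ is arbitrary, the three components of $\lambda(z)/z^2$ generically have no common complex root.

Let $\mu$ be a solution of \eqref{lax} in formal power series, with lowest term $\mu_jz^j$. The equation with $i=j-1$ gives $\mu_j=\alpha(t)u$. Pairing the equation with $i=j$ with $u$, we see that $\alpha$ is constant. Subtracting $\alpha z^{j-2}\lambda$ and repeating, we obtain $\mu=a(z)\lambda$ for a scalar power series $a$. If $\mu$ is a lift, it is a polynomial of degree at most $s$. Then $a$ is a polynomial, because the components of $\lambda/z^2$ are coprime, and $a$ is constant by comparison of degrees. So the corank is $1$.
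\end{proof}

We can now prove the theorem. In privileged coordinates at $q$, the dilations of $D$ converge with all derivatives to the left-invariant distribution $D_\m$ defined by its symbol \cite{Bel}. Maximality of class at a point is an open condition on a finite jet. So, as in \cite{DayZ}, it suffices to treat $D_\m$.

Suppose that $D_\m$ is not of maximal class and that \eqref{ZZ} has no nonzero solution. By homogeneity and Theorem \ref{main}, $D_\m$ admits an osculating fibration, and Lemma \ref{arc} provides an arc. Let $\mathfrak s\subset\sll(\m_{-1})$ be the Lie algebra of projective vector fields tangent to this arc. By \eqref{B}, the relation $[Z,[Z,\Pi]]=0$ means that $BZ\in\Pi$ for all $B\in\m_{-3}^*$. So $\m_{-3}^*\subset\mathfrak s$, and $\mathfrak s$ has no common eigenvector.

The algebra $\mathfrak s$ acts faithfully on every subarc. By Lie's classification of finite-dimensional algebras of vector fields on a line, it is isomorphic to $\R$, to the nonabelian $2$-dimensional algebra, or to $\sll_2(\R)$. In the first case there is a real eigenvector, as $\dim\m_{-1}=3$. In the second case the generator of $[\mathfrak s,\mathfrak s]$ is nilpotent, and the image of its last nonzero power is an invariant line. A reducible $3$-dimensional representation of $\sll_2(\R)$ has a fixed vector. Therefore $\m_{-1}$ is the adjoint module of $\mathfrak s=\sll_2(\R)$, and the arc lies on the null conic, which is the only $1$-dimensional orbit.

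By the theorem of Garland and Lepowsky \cite{GL}, $H_2(\mathfrak l)$ is the irreducible $5$-dimensional $\sll_2$-module placed in degree $-3$. In other words, $\mathfrak l$ is generated by $\sll_2\otimes x$, and its defining relations form this module of cubic relations. The expressions $[Z,[Z,Z_1]]$, with $Z$ null and $Z_1$ orthogonal to $Z$, vanish in $\mathfrak l$ and span a nonzero submodule of the free Lie algebra. So they span all the defining relations. They vanish in $\m$ too, since the arc is Zariski dense in the conic. Hence $\m$ is a quotient of $\mathfrak l$, which contradicts Lemma \ref{loop}. \qed

\section{Examples}\label{exsec}

\begin{exm}\label{flat}
(Left-invariant fields of surfaces) Let $Y$ be a Lie group whose Lie algebra is generated by a proper subspace $H$. Let $S_0\subset\PP(H)$ be a connected analytic surface spanning $H$, and extend it to a left-invariant field $S$. Assume that, on an open set of $(k-1)$-jets, the spaces $O_{k-1}$ are abelian subalgebras and the vectors $f_0,\dots,f_k,w$ are independent.

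Regard the $f_b$ as vector fields on $Y\times J^{k-1}(S_0)$. The fields $f_0,\dots,f_{k-2}$ commute and preserve the distribution $\langle f_0,\dots,f_{k-1},\mathsf X,\mathsf Z\rangle$. So the latter descends to a bracket generating rank $3$ distribution $D$ on their leaf space $M$. Its square has rank $6$, because
\[
[\mathsf Z,\mathsf X]=\partial_{\vf_{k-2}},\qquad[\mathsf Z,f_{k-1}]=w,\qquad[\mathsf X,f_{k-1}]=f_k .
\]
Conditions (O1) and (O2) hold, so $D$ is nowhere of maximal class.

For instance, let $Y$ be the product of $\R$ and the Heisenberg group of dimension $2k+1$. In the symplectic space $\R^{2k}$ take a rational normal curve whose $k$-dimensional osculating spaces are Lagrangian, and let $S_0\subset\PP(\R^{2k}\oplus\R)$ be the cone over it. This gives $n=2k+4$ and shows that osculating fibrations of every order exist. For $k=2$ the symbol is that of the example in \cite{DDZ}.

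The surfaces need not be cones. Any analytic Legendrian surface spanning $\PP^5$ gives an example with $k=2$ and $n=9$, where $Y$ is the $7$-dimensional Heisenberg group. The curves of Remark \ref{k2} are then real versions of the contact lines used by Hwang in \cite{Hw}. $\Box$
\end{exm}

\begin{exm}\label{sharp}
(Sharpness of the bound on the cube) The idea of this example comes from the theorem of Hakavuori \cite{Hak} that trajectories of polynomial differential equations become abnormal in sufficiently high step.

Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s\ge3$ with generators $X_1,X_2$. It acts by left multiplication on the truncated tensor algebra $\mathfrak a=\R\oplus\R^2\oplus(\R^2\otimes\R^2)$. Let $\m=\mathfrak f\ltimes\mathfrak a$, with $\mathfrak a$ abelian. This algebra is generated by $X_1$, $X_2$ and $Z=1\in\mathfrak a$, and the corresponding left-invariant distribution has growth vector $(3,6,12,\dots)$.

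Along a regular extremal $\lambda$ the controls of $X_1$ and $X_2$ are $u_1=\lambda([X_2,Z])$ and $u_2=-\lambda([X_1,Z])$. Since $\mathfrak a$ is abelian and the elements $[X_i,[X_j,Z]]$ are central, the pair $(u_1,u_2)$ satisfies a linear system with constant coefficients. Generically this system has distinct eigenvalues $\alpha_1,\alpha_2$. Let $g(t)$ be the projection of the trajectory to the group of $\mathfrak f$. The entries of $\operatorname{Ad}g(t)$ are combinations of iterated integrals of $u_1,u_2$ of length at most $s$. So they lie in the span of the functions $t^je^{(a\alpha_1+b\alpha_2)t}$ with $0\le j,a,b\le s$.

Hence the identities $\mu(\operatorname{Ad}g(t)X_i)\equiv0$, $i=1,2$, impose at most $2(s+1)^3$ linear conditions on $\mu\in\mathfrak f^*$. Each solution, extended by zero on the ideal $\mathfrak a$, defines an abnormal lift of the trajectory. Thus $c\ge\dim\mathfrak f-2(s+1)^3$. Since $\dim\mathfrak f$ grows exponentially with $s$, the distribution is not of maximal class for large $s$. In fact $c/n\to1$ as $s\to\infty$. $\Box$
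\end{exm}

\end{document}
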